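# Why Does Robust Belief Elicitation Force Alignment? A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paying a subject for her beliefs can change the action she takes in an experiment. Chen, Wang and Zhang (2026) show that, on a one-block adjacency graph and under two assumptions on its cycles, a set of questions avoids this problem robustly if and only if it is jointly aligned with the task payoff. We give a short, self-contained proof. Robustness permits a perturbation that makes the questions after one action vanish, and this choice yields alignment along every edge at that action. Matrix edge flows, Kirchhoff's law and limiting arguments are not needed, and the bound on cycle lengths can be dropped. The same argument proves their theorem for product graphs.

## 1. Introduction

Many experiments ask subjects to complete a task and then to assess how they did. If the assessment is paid, a subject may prefer an action whose outcome is easy to forecast to the action she thinks best. Pęski and Stewart (2025; henceforth PS25) ask which questions can be paid without creating this incentive. Chen, Wang and Zhang (2026; henceforth CWZ) allow several questions at once and require that incentives can still be provided after the questions are perturbed. Their main characterization, Theorem 1, equates this *robust incentivizability* with *joint alignment*: up to an invertible affine change of reports after each action, each question is a multiple of the task payoff plus an action-independent term.

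This paper gives a simpler proof of that theorem. The hard direction is necessity, where one must find the change of reports. CWZ construct it by attaching a matrix to each edge of the adjacency graph, showing that these matrices multiply to the identity around cycles, and integrating them to a potential.

Our observation is that the definition of robustness already supplies the change of reports. It provides invertible matrices $\mu(a)$ such that $X(a)+\mu(a)t$ is incentivizable for every $t$. Fix an action $a$ and take $t=-\mu(a)^{-1}X(a)$. The questions after $a$ are then zero, so the report after $a$ reveals nothing. The report after an adjacent action $b$ must then also reveal nothing wherever the two actions tie. This is the alignment equation on the edge $ab$, with $\mu$ as the potential. A short linear argument makes its coefficient the same on all edges.

The proof does not use the cycle-length bound of CWZ, so it allows any number of questions and states. It also identifies a degenerate case, with two actions one of which is weakly dominated, that their statement must exclude.

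Section 2 sets out the model, and Section 3 constructs the payments. Section 4 proves necessity and the main theorem. Section 5 treats product graphs and small perturbations and compares the two proofs. Section 6 discusses related work.

## 2. Belief Elicitation Problem

A task consists of a finite state space $\Theta$, a finite action set $A$, and a row vector of payoffs $u(a)\in\mathbb R^\Theta$ for each action. A belief is a probability column vector $p$. An action is *optimal at $p$* if it maximizes $u(a)p$.

A *question profile* $X$ assigns to each action a matrix $X(a)\in\mathbb R^{m\times\Theta}$, with one row per question. After choosing $a$, the subject reports $r\in\mathbb R^m$, and the truthful report is $X(a)p$. The profile is *incentivizable* if there is a payment $V:\mathbb R^m\times A\times\Theta\to[0,1]$ such that, for every belief $p$,
$$
\arg\max_{(r,a)}\ \mathbb E_p V(r,a,\theta)=\{(X(a)p,\,a): a\text{ is optimal at }p\}. \tag{1}
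$$

We write $\mathbf 1$ for the row vector of ones. A bar over a vector or matrix means that each row has had its mean subtracted, and $\Delta_a^b=\bar u(b)-\bar u(a)$. Norms are Euclidean.

## 3. Joint Alignment: Sufficiency

**Definition 1** (CWZ). $X$ is *jointly aligned* with $u$ if there are $\lambda\in\mathbb R^m$, $d\in\mathbb R^{m\times\Theta}$, invertible $m\times m$ matrices $\Gamma(a)$ and vectors $\kappa(a)\in\mathbb R^m$ such that
$$
X(a)=\Gamma(a)\big(\lambda u(a)+d\big)+\kappa(a)\mathbf 1\qquad\text{for all }a\in A.
$$

To elicit such questions, we use a quadratic score and put enough weight on the task. The following form of the construction also covers product graphs.

**Lemma 1.** *Let $X(a)=\Gamma(a)Y(a)+\kappa(a)\mathbf 1$ with each $\Gamma(a)$ invertible. Suppose there is $L\ge0$ such that*
$$
\|Y(b)p-Y(a)p\|\le L\,\big(u(b)p-u(a)p\big) \tag{2}
$$
*for all $a$ and $p$ and every $b$ optimal at $p$. Then $X$ is incentivizable.*

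*Proof.* Let $R$ bound the norms of all columns $Y(a;\theta)$, so that $\|Y(a)p\|\le R$, and fix $K>2RL$. Put $s=\Gamma(a)^{-1}(r-\kappa(a))$. The report $r$ is truthful exactly when $s=Y(a)p$. If $\|s\|\le R$, pay
$$
K u(a;\theta)+2\,s\cdot Y(a;\theta)-\|s\|^2 .
$$
Otherwise pay a constant strictly below all these amounts. The payment is bounded, so a positive affine rescaling puts it in $[0,1]$.

For $\|s\|\le R$, the expected payment is $W(a)-\|s-Y(a)p\|^2$, where $W(a)=Ku(a)p+\|Y(a)p\|^2$. Hence truth is the unique best report after every action. If $b$ is optimal at $p$, then
$$
W(b)-W(a)\ge K\big(u(b)p-u(a)p\big)-2R\|Y(b)p-Y(a)p\|\ge (K-2RL)\big(u(b)p-u(a)p\big).
$$
So the maximizers of $W$ are exactly the optimal actions. ∎

## 4. Joint Alignment: Necessity

### 4.1 Robust Incentivizability

**Definition 2** (CWZ). $X$ is *robustly incentivizable* if there are invertible $m\times m$ matrices $\mu(a)$ such that $X_t(a)=X(a)+\mu(a)t$ is incentivizable for every $t\in\mathbb R^{m\times\Theta}$.

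**Proposition 1.** *A jointly aligned profile is robustly incentivizable.*

*Proof.* Take $\mu=\Gamma$ and apply Lemma 1 to $X_t$, with $Y(a)=\lambda u(a)+d+t$ and $L=\|\lambda\|$. ∎

### 4.2 Adjacency and the Edge Equation

Two actions are *adjacent* if, at some belief, they are the only optimal actions. The *adjacency graph* $G$ has vertex set $A$ and an edge for each adjacent pair.

Call a pair of actions *undominated* if each pays strictly more than the other in some state. If every action has at least two neighbors, then every pair $a\ne b$ is undominated. Indeed, $a$ has a neighbor $c\neq b$, and $a$ earns strictly more than $b$ at a belief where only $a$ and $c$ are optimal. The same holds with $a$ and $b$ exchanged.

We use incentive compatibility only through the following fact.

**Lemma 2.** *Let $Z$ be an incentivizable profile, and let $a$ and $b$ both be optimal at $p$ and at $q$. If $Z(a)p=Z(a)q$, then $Z(b)p=Z(b)q$.*

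*Proof.* Both actions are optimal at the midpoint $\hat p=(p+q)/2$. Put $r=Z(a)\hat p$ and $r'=Z(b)\hat p$. By (1), the pair $(r,a)$ maximizes the expected payment at $p$, $q$ and $\hat p$, and $(r',b)$ does so at $\hat p$. The expectation of $V(r,a,\theta)-V(r',b,\theta)$ is therefore nonnegative at $p$ and $q$ and zero at their midpoint. So it is zero at both. Thus $(r',b)$ is a maximizer at $p$ and at $q$, and (1) gives $Z(b)p=r'=Z(b)q$. ∎

The next proposition is the key step.

**Proposition 2.** *Let $X$ be robustly incentivizable with matrices $\mu(a)$, and put $Y(a)=\mu(a)^{-1}X(a)$. For every undominated adjacent pair $a,b$ there is $\lambda_{ab}\in\mathbb R^m$ such that*
$$
\bar Y(b)-\bar Y(a)=\lambda_{ab}\,\Delta_a^b. \tag{3}
$$

*Proof.* Write $D=Y(b)-Y(a)$ and $h=u(b)-u(a)$. Choose $t=-Y(a)$, so that
$$
X_t(a)=0,\qquad X_t(b)=\mu(b)D .
$$
By Lemma 2 applied to $X_t$, the vector $Dp$ takes a single value $k$ over all beliefs $p$ at which both actions are optimal.

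Let $p$ be a belief at which only $a$ and $b$ are optimal, and let $q$ be any belief with $hq=0$. Both actions remain optimal at $(1-\varepsilon)p+\varepsilon q$ for small $\varepsilon>0$, so $Dq=k$. Thus $D-k\mathbf 1$ vanishes on every belief in $\ker h$.

These beliefs span $\ker h$, because $h$ has entries of both signs and so $\ker h$ contains a strictly positive vector. Hence each row of $D-k\mathbf 1$ is a multiple of $h$. Subtracting row means gives (3). ∎

Exchanging $a$ and $b$ negates both sides of (3). We may therefore regard $\lambda_{ab}=\lambda_{ba}$ as a *label* on the undirected edge.

### 4.3 One-Block Graph

A graph is *one-block* if it is connected and remains connected after any one vertex is deleted.

For a cycle $C$ traversed in a given direction, let $x_C(a,b)$ equal $1$ if $C$ steps from $a$ to $b$, $-1$ if it steps from $b$ to $a$, and $0$ otherwise. A *cycle basis* is a set of cycles whose vectors form a basis of the real span of all the $x_C$. (A cycle basis modulo 2 is also one in this sense.)

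**Assumption 1.** *The graph has a cycle basis such that, for each cycle $C$ in it, the vectors $\Delta_a^b$ along the edges of $C$ have rank $|C|-1$.*

This is Assumption 2 of CWZ, except that we do not ask the basis to have minimum total length. Their other assumption, that the basis cycles be shorter than $|\Theta|-m+1$, is not needed.

**Lemma 3.** *If (3) holds on every edge of a one-block subgraph of $G$ that satisfies Assumption 1, then all edges of that subgraph have the same label.*

*Proof.* We work within the subgraph. The vectors $\Delta_a^b$ along a basis cycle $C$ sum to zero and have rank $|C|-1$, so every linear relation among them has equal coefficients. Summing (3) around $C$ gives $\sum\lambda_{ab}\Delta_a^b=0$. Reading this row by row shows that the label is constant along $C$.

Now fix a vertex $b$. For any cycle $C$, put
$$
\varphi(C)=\sum_{c\text{ adjacent to }b}\lambda_{bc}\,x_C(b,c).
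$$
This is the label on which $C$ leaves $b$ minus the label on which it arrives, or zero if $C$ misses $b$. It is linear in $x_C$ and vanishes on the basis cycles, so it vanishes on every cycle.

Any two edges $ab$ and $bc$ are consecutive on some cycle, since a path joins $c$ to $a$ after $b$ is deleted. Hence $\lambda_{ab}=\lambda_{bc}$. Edges that meet have equal labels, and connectedness finishes the proof. ∎

**Theorem 1.** *Let $G$ be a one-block graph satisfying Assumption 1. If $|A|=2$, let the two actions be undominated. Then $X$ is robustly incentivizable if and only if it is jointly aligned with $u$.*

*Proof.* Sufficiency is Proposition 1. For necessity, note that every vertex of a one-block graph on three or more vertices has at least two neighbors. So in all cases every adjacent pair is undominated.

By Proposition 2 and Lemma 3, equation (3) holds on all edges with a single $\lambda$. The matrix $\bar Y(a)-\lambda\bar u(a)$ is then unchanged across every edge, so it equals a fixed matrix $d$. Restoring the row means gives $Y(a)=\lambda u(a)+d+k(a)\mathbf 1$ for some $k(a)\in\mathbb R^m$. Multiplying by $\mu(a)$ gives joint alignment, with $\Gamma(a)=\mu(a)$ and $\kappa(a)=\mu(a)k(a)$. ∎

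**Remark.** CWZ do not state the proviso for $|A|=2$, although it follows from the standing assumptions of PS25. Appendix B settles the two-action tasks that violate it: in each, either the proof above still applies or the equivalence is false.

## 5. More General Cases

### 5.1 One-Block Product Graph

In a *product problem*, $\Theta=\prod_i\Theta_i$, $A=\prod_iA_i$ and $u(a;\theta)=\sum_iu_i(a_i;\theta_i)$. We view each $u_i(a_i)$ as a vector in $\mathbb R^\Theta$. We assume that at least two tasks have more than one action, since otherwise we are in the setting of Section 4.

Following CWZ, call $X$ *taskwise jointly aligned* with $u$ if Definition 1 holds with $\lambda u(a)$ replaced by $\sum_i\lambda_iu_i(a_i)$, for some vectors $\lambda_i\in\mathbb R^m$.

**Theorem 2.** *Let $G$ be the Cartesian product of the task adjacency graphs $G_i$, each one-block and satisfying Assumption 1. Then $X$ is robustly incentivizable if and only if it is taskwise jointly aligned with $u$.*

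This is Theorem 2 of CWZ without the cycle-length bound. Their rank condition on four-cycles across tasks holds automatically. The proof is in Appendix A.

### 5.2 Small Perturbations

Definition 2 allows every $t$, and we used one that may be large. CWZ motivate the definition by slight misspecification, so it is natural to ask whether small $t$ would suffice.

**Proposition 3.** *If $m\le|\Theta|-3$, then Proposition 2, and hence Theorems 1 and 2, remain true when Definition 2 is imposed only for $t$ in a neighborhood of zero.*

The cycle-length bound of CWZ implies $m\le|\Theta|-3$ whenever $G$ has a cycle. The proof, in Appendix A, cancels $X(a)$ in one direction at a time.

### 5.3 Comparison with CWZ

CWZ reach the edge equation (3), their Proposition 4, in five steps:

1. A matrix adjacency lemma relates the questions at the two ends of an edge.
2. A generic perturbation gives these questions full rank after projection, which defines a transition matrix on each edge.
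3. The cycle-length bound forces the product of these matrices around each basis cycle to be the identity.
4. A limit removes the perturbation.
5. A matrix form of Kirchhoff's law produces the potential.

Lemma 2 and the substitution $t=-Y(a)$ replace all five steps. No transition matrix appears, because one end of the edge has been set to zero.

The first paragraph of the proof of Lemma 3 is their argument. To pass from one basis cycle to another, they rely on the connectedness of the graph of overlapping basis cycles, for which the linear functional $\varphi$ is a direct substitute. For products, we do not need to describe a minimum cycle basis. We do not revisit their propositions on graphs with several blocks or their counterfactual scoring rule.

These comparisons refer to the arXiv version of CWZ. A June 2026 seminar abstract at National Taiwan University describes the work under the title *The Counterfactual Scoring Rule: Designing Belief-Elicitation Questions*. We have not seen a manuscript with that title.

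## 6. Related Literature

**Nondistortionary elicitation.** The model, the adjacency graph and alignment for one question come from PS25. Joint alignment, robustness and the two characterizations are due to CWZ. Lemma 2 is an elementary form of the idea behind the Adjacency Lemma of PS25. Its midpoint argument is the standard one showing that elicitable properties have convex level sets (Osband, 1985; Lambert, Pennock and Shoham, 2008). Lemma 1 uses the classical quadratic score (Brier, 1950; Savage, 1971) and is a variant of the Becker–DeGroot–Marschak constructions in PS25 and CWZ.

**Geometric graphs.** Equation (3) says that each row of $\bar Y$ redraws the graph on the points $\bar u(a)$ with parallel edges. Such redrawings are studied in the theory of indecomposable polytopes (Kallay, 1982; Padrol and Poullot, 2025). It is known there that an affinely independent cycle is scaled by a single factor (Przesławski and Yost, 2016, Proposition 3), and that opposite sides of a parallelogram are scaled equally. We prove both facts where we use them.

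## Appendix A: Proofs

*Proof of Theorem 2.* For sufficiency, take $\mu=\Gamma$ and $Y(a)=\sum_i\lambda_iu_i(a_i)+d+t$. If $b$ is optimal at $p$, then $u_i(b_i)p\ge u_i(a_i)p$ for every $i$. So (2) holds with $L=\max_i\|\lambda_i\|$, and Lemma 1 applies.

For necessity, every action has at least two neighbors, so all pairs are undominated and (3) holds on every edge. On an edge that changes task $i$, the vector $\Delta_a^b$ is a nonzero function of $\theta_i$ alone with mean zero. Two such vectors from different tasks are linearly independent.

An edge of $G_i$ and an edge of $G_j$, with all other coordinates fixed, form a square in $G$. Summing (3) around it gives
$$
(\alpha-\alpha')\Delta^{(i)}+(\beta-\beta')\Delta^{(j)}=0,
$$
where $\Delta^{(i)},\Delta^{(j)}$ are the two payoff differences and $\alpha,\alpha'$ and $\beta,\beta'$ are the labels on the two pairs of opposite sides. Hence opposite sides have equal labels.

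Since the other factors are connected, all copies of a given edge of $G_i$ have the same label. By Lemma 3, applied to one copy of $G_i$, this label is a single vector $\lambda_i$. Therefore $\bar Y(a)-\sum_i\lambda_i\bar u_i(a_i)$ is constant on $G$, and we conclude as in Theorem 1. ∎

*Proof of Proposition 3.* Keep the notation of Proposition 2, and let $H=\{v:\mathbf 1v=hv=0\}$. Since $\dim H=|\Theta|-2>m$, there is a nonzero $v_0\in H$ with $Y(a)v_0=0$. For $v\in H$ near $v_0$, the matrix $t=-Y(a)vv^{\top}/\|v\|^2$ is near zero. So $X_t$ is incentivizable, and
$$
X_t(a)v=0,\qquad X_t(b)v=\mu(b)Dv .
$$

Take a belief at which only $a$ and $b$ are optimal, and mix in a small amount of a strictly positive belief in $\ker h$. This gives a strictly positive belief $p$ at which only $a$ and $b$ are optimal. For small $\varepsilon>0$, the vector $p+\varepsilon v$ is another such belief, and Lemma 2 gives $Dv=0$.

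Thus $D$ vanishes on a nonempty open subset of $H$, and hence on $H$. Its rows therefore lie in the span of $\mathbf 1$ and $h$, which gives (3). ∎

## Appendix B: Two Actions with Dominance

Let $A=\{a,b\}$, with the actions adjacent and $h=u(b)-u(a)\le0$. The graph is one-block and has no cycles, so both assumptions of CWZ hold vacuously. Adjacency gives a state $\theta_0$ with $h(\theta_0)=0$.

If $h$ has at most one nonzero entry, the point masses in $\ker h$ span it. The proof of Proposition 2 used the absence of dominance only for this spanning property, so the conclusion of Theorem 1 holds.

Suppose instead that $h(\theta_1)<0$ and $h(\theta_2)<0$ for two distinct states. Let $X(a)=0$, and let $X(b)$ have the indicator of $\theta_1$ as its first row and zeros elsewhere. For every $t$, the profile $Y=X+t$ satisfies (2) with $L=1/|h(\theta_1)|$. So $X$ is robustly incentivizable by Lemma 1.

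If $X$ were jointly aligned, $X(a)=0$ would make each row of $\lambda u(a)+d$ constant. The first row of $X(b)$ would then have the form $\alpha h+\beta\mathbf 1$. Evaluating at $\theta_0$ and $\theta_2$ gives $\alpha=\beta=0$, which contradicts its value at $\theta_1$. Hence the equivalence fails for these tasks.
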